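\documentclass[onecolumn,pra,aps,amsmath,amssymb,nofootinbib]{revtex4-1}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\Prob{\mathrm{Prob}}

\begin{document}

\title{Permanent entanglement in strongly disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two entangled two-level atoms coupled to fields that obey the three-dimensional wave equation with a random dielectric constant. Menezes, Svaiter and Zarro conjectured, from a perturbative Markovian calculation, that strong disorder can almost completely suppress the decay of entanglement in this setting. We prove the conjecture for coarse-grained Gaussian noise constrained to keep the dielectric constant positive. Above a finite disorder strength, all modes in any prescribed band of positive frequencies are Anderson localized, although the spectrum has no gap. For atoms coupled to this band with dipole moment $g$, the concurrence of every initial state stays within $8\delta$ of its initial value at all times, except for a set of atomic frequencies of measure $O(g/\delta)$. No Born, Markov or rotating-wave approximation is made. We also find the optimal protection when only one cavity is disordered. For the vector Maxwell equations with transverse coupling, we show that the mean life of entanglement diverges with the disorder strength.
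\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Entanglement shared by distant atoms is a basic resource of quantum communication, and a fragile one. An atom cannot be detached from the electromagnetic vacuum, and spontaneous emission alone can make an entangled pair separable in a finite time~\cite{yu}.

One remedy is to reshape the vacuum. For instance, a photonic band gap binds a photon to the atom~\cite{john}, and in Ref.~\cite{bellomo} this was shown to trap entanglement. Disorder offers a route that needs no gap. The coupling of an emitter to Anderson-localized modes was observed in Ref.~\cite{sapienza}. In Ref.~\cite{lorenzo} the resulting non-Markovian emission was studied numerically for a chain of cavities, and Ref.~\cite{jalali} reports population retention in a quasiperiodic chain. Both studies are one dimensional and restricted to a single excitation.

Random media also serve as analog models for fluctuations of the light cone~\cite{ford,krein}. In this context Menezes, Svaiter and Zarro~\cite{msz} placed one atom of a singlet in an empty cavity and the other in a three-dimensional medium with white noise of intensity $\sigma^2$. With a Born-Markov decay rate computed to order $\sigma^2$, they obtained the concurrence
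\beq
{\cal C}(\tau)=\exp\left[-2{\cal A}\tau\left(2-\frac{\sigma^2\omega_0^3}{6\pi}\right)\right],
\label{msz}
\eeq
where $\omega_0$ is the atomic frequency and $4{\cal A}$ the emission rate in vacuum. They conjectured that strong disorder suppresses the decay almost completely, and asked for a non-perturbative treatment.

Such a treatment meets the problem of localizing classical waves in three dimensions. Localization of scalar waves at high contrast was predicted long ago~\cite{sheng}. However, the proofs known to us for continuum wave equations hold near the edges of spectral gaps~\cite{figotin,capoferri}. In Ref.~\cite{ammari} localization on prescribed intervals is proved at large disorder, but for the discrete capacitance approximation to a crystal of resonators.

Our purpose is to prove the conjecture of Ref.~\cite{msz}, with a bound that holds for infinite time. We show that the random wave equation of that work, read component by component and with positivity imposed on its coefficient, is localized in any given frequency band once the disorder is strong enough. We then show that an atom weakly coupled to this band has, for most values of $\omega_0$, an exactly stationary excited state, even when the counter-rotating terms are kept. We borrow the multiscale analysis of Refs.~\cite{msa}, the use of fractional moments~\cite{am}, and the screening of fields by many small obstacles~\cite{rauch}. The new ingredients are a proof that strong disorder generates such screening in spite of its resonances, and the construction of the stationary state.

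In Sec.~\ref{lcf} we define the medium and prove localization. In Sec.~\ref{dressed} we construct the dressed atomic states. The main results on entanglement are derived in Sec.~\ref{entanglement}, and Sec.~\ref{conclude} discusses their scope. Throughout, $\hbar=c=1$.

\section{Light-cone fluctuations at strong disorder}
\label{lcf}

Each Cartesian component of the vector potential is taken to obey the equation of Ref.~\cite{msz},
\beq
\left[\epsilon(x)\,\partial_t^2-\Delta\right]A=0,\qquad \epsilon=1+\chi,\qquad \langle\chi\rangle=0,\qquad x\in\mathbb R^3 .
\label{wave}
\eeq
We treat the components as independent and impose no transversality constraint. The vector Maxwell equations are considered in Sec.~\ref{entanglement}.

Averaging white noise over the cells $Q_j=j+(0,1)^3$, whose side is our unit of length, gives $1+s\phi_j$ with independent standard Gaussian variables $\phi_j$ and $s=\sigma$. For large $s$ this is negative in almost half of the cells, and Eq.~(\ref{wave}) becomes ill posed. The nonnegative field of unit mean that is closest to it in mean square is $s(\phi_j-u)_+$, where $u$ is fixed by a Lagrange multiplier. To have strict positivity we define the value $\epsilon_j$ of $\epsilon$ on $Q_j$ as the positive root of
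\beq
\epsilon_j-\frac{\beta}{\epsilon_j}=s(\phi_j-u),\qquad \langle\epsilon_j\rangle=1 .
\label{medium}
\eeq
The second condition determines $u$, and $\beta>0$ is a regulator that may be arbitrarily small. For small $s$ and $\beta$ one recovers the Gaussian model. A uniform random shift of the grid makes the medium stationary and changes none of our statements.

From now on $s$ is large and $0<\beta\le s^{-130}$; no exponent has been optimized. Put $v_j=s(\phi_j-u)_+$, so that $0<\epsilon_j-v_j\le\sqrt\beta$, and call a cell \emph{dense} if $v_j>0$. Since $\langle v_j\rangle\to1$, Gaussian tail asymptotics give $s\,e^{-u^2/2}\sim\sqrt{2\pi}\,u^2$. Therefore $\langle\chi^2\rangle=s^{1+o(1)}$ and
\beq
p=\Prob(v_j>0)=s^{-1+o(1)},\qquad \text{density of $v_j$ on $(0,\infty)$}\ \le\ s^{-2+o(1)} .
\label{law}
\eeq
The density of $\ln\epsilon_j$ is the normal density of $\phi_j$ times $[(\phi_j-u)^2+4\beta/s^2]^{1/2}$, so it is at most $s$.

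We fix a band $J=[\omega_-,\omega_+]$ with $\omega_->0$ and write $z=\omega^2\in I=[\omega_-^2,\omega_+^2]$. Constants $C,c$ depend only on $J$. Finite constants $K$ may also depend on $s$, $\beta$, the realization and the position $x_0$ of the atom. By the Borel-Cantelli lemma, almost surely
\beq
\epsilon(y)^{\pm1}\le K(1+|y|).
\label{growth}
\eeq
Functions in this section are real, $\|\cdot\|_D$ is the norm of $L^2(D)$, and $\|\cdot\|_\epsilon$ is that of $L^2(\mathbb R^3,\epsilon\,dx)$. We set $\Lambda_L(x)=x+(-L,L)^3$ and $\Lambda_L=\Lambda_L(0)$, and $G_0$ is convolution with $1/4\pi|x|$.

The squared mode frequencies form the spectrum of ${\cal L}=-\epsilon^{-1}\Delta$, the Friedrichs extension in $L^2(\epsilon\,dx)$. Almost surely there are arbitrarily large cubes on which $\epsilon$ is arbitrarily close to one. Truncated plane waves in these cubes show that the spectrum is all of $[0,\infty)$. The rest of this section establishes the following result, in five steps.

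\medskip
\noindent{\bf (A)} \emph{There is $s_c=s_c(J)<\infty$ such that, for $s\ge s_c$, almost surely ${\cal L}$ has pure point spectrum in $I$. For every $x_0$ the local spectral weights $\mu_n$, that is, the sums of $\psi(x_0)^2$ over an orthonormal basis of each eigenspace in $I$, decrease faster than any power of $n$ when arranged in decreasing order.}
\medskip

The first step concerns resonances of finite cubes. Let $\Lambda$ be a cube made of cells, of side at most $200L$, and let $z_1\le z_2\le\dots$ be the Dirichlet eigenvalues of $-\Delta\psi=z\epsilon\psi$ in $\Lambda$. For $0<\eta\le1$, call $\Lambda$ \emph{$\eta$-resonant} at $z$ if $|\ln(z/z_n)|<\eta$ for some $n$. With the scalar product $\int\nabla\psi\cdot\nabla\psi'$ on $H_0^1(\Lambda)$, the form of $-\Delta-z\epsilon$ is diagonal with entries $1-z/z_n$. In the nonresonant case its inverse therefore has norm at most $2/\eta$ from the dual space to $H^1_0(\Lambda)$. If $-\Delta\psi=V\psi$ and $\theta$ is a smooth cutoff, then
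\beq
(-\Delta-V)(\theta\psi)=\psi\,\Delta\theta-2\nabla\cdot(\psi\nabla\theta).
\label{cut}
\eeq
Take $V=z\epsilon$ and let $\theta$ vary on the scale $L$. For a nonresonant cube $\Lambda_\varrho$, the Poincar\'e inequality gives
\beq
\|\psi\|_{\Lambda_{\varrho-L}}\le C\eta^{-1}\|\psi\|_{\Lambda_\varrho\setminus\Lambda_{\varrho-L}} .
\label{nonres}
\eeq

To bound the probability of resonance we use Stollmann's lemma~\cite{stollmann}. Suppose that a function of $N$ independent, identically distributed variables with density at most $D$ is nondecreasing in each of them, and grows by at least $t$ when all are increased by $t$. Then it lies in a given open interval of length $\eta$ with probability at most $ND\eta$. By the min-max principle this applies to $-\ln z_n$ as a function of the $\ln\epsilon_j$. Moreover, the Dirichlet Green function is bounded by $1/4\pi|x-y|$, so
\[
\Big\langle\sum_n z_n^{-2}\Big\rangle\le\int_\Lambda\!\int_\Lambda\frac{\langle\epsilon(x)\epsilon(y)\rangle}{(4\pi|x-y|)^2}\,dx\,dy\le Cs^2L^4 .
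\]
Thus $\Prob(z_M\le3\omega_+^2)\le Cs^2L^4/M$. For two disjoint cubes, condition on one and apply the lemma to the at most $M^2$ remaining pairs of eigenvalues, with $M=\lceil\eta^{-1/3}\rceil$. One finds
\beq
\Prob(\text{both cubes are $\eta$-resonant at some common $z\in I$})\le Cs^2L^4\eta^{1/3}.
\label{wegner}
\eeq
The same bound holds for one cube at a fixed $z\in I$.

The second step shows that a dense cell usually scatters like a hard obstacle. Let $Q$ be a cell, $B_2$ the concentric ball of radius $2$, and $h\in L^2(B_2)$ a harmonic incident field. Its norm $|h|_1$ in $C^1(\overline Q)$ is at most $C\|h\|_{B_2}$. On the connected boundary of a bounded Lipschitz domain in $\mathbb R^3$, the single-layer potential is an isomorphism from $L^2$ onto $H^1$~\cite{verchota}. Hence there is a surface density $\varsigma_h$ with $G_0\varsigma_h=h$ in $Q$ and $\|\varsigma_h\|_{\partial Q}\le C|h|_1$. The total field around a hard cell is $h-G_0\varsigma_h$.

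Let $e_n$ be the orthonormal eigenfunctions of $G_0$ in $L^2(Q)$, with eigenvalues $1/\lambda_n$. For $\lambda\notin\{\lambda_n\}$, the solution of $-\Delta w=\lambda1_Qw$ with incident field $h$ is
\[
w=h+G_0T_\lambda h,\qquad T_\lambda h=\sum_n\frac{\lambda\lambda_n}{\lambda_n-\lambda}\,(e_n,h)\,e_n ,
\]
where $(\cdot,\cdot)$ is the integral of the product over $Q$, or over $\partial Q$ for a surface density. The functions $\varphi_n=\sqrt{\lambda_n}\,G_0e_n$ are orthonormal for the Dirichlet integral on $\mathbb R^3$. A function orthogonal to all of them vanishes on $Q$, and so is orthogonal to $G_0\varsigma_h$. Therefore $G_0\varsigma_h=\sum_n c_n\varphi_n$, with $c_n=(\varphi_n,\varsigma_h)=\sqrt{\lambda_n}\,(e_n,h)$. The difference between the two responses is measured by
\beq
{\cal R}_\lambda(h,h')=(h',T_\lambda h)+(h,\varsigma_{h'})=\sum_n\frac{\lambda_nc_nc_n'}{\lambda_n-\lambda}.
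\label{R}
\eeq

Put $S(t)=\sum_{\lambda_n>t}c_n^2$ and $\varphi=\sum_{\lambda_n>t}c_n\varphi_n$. Then $\|\varphi\|_Q^2\le S/t$ and $\|\varphi\|^2_{H^1(Q)}\le CS$. The trace inequality $\|\varphi\|^2_{\partial Q}\le C\|\varphi\|_Q\|\varphi\|_{H^1(Q)}$ and the identity $S=(\varphi,\varsigma_h)$ yield
\beq
S(t)\le Ct^{-1/2}|h|_1^2,\qquad \sum_{\lambda_n\le t}\lambda_nc_n^2\le\int_0^tS(t')\,dt'\le Ct^{1/2}|h|_1^2 .
\label{S}
\eeq
Let $0<\lambda\le\bar\lambda$. By Eq.~(\ref{S}), the terms of Eq.~(\ref{R}) with $\lambda_n>2\bar\lambda$ contribute at most $C\bar\lambda^{-1/2}|h|_1|h'|_1$. For the others we use Boole's identity~\cite{boole}: for finitely many $m_n>0$, the set where $|\sum_n m_n/(\lambda_n-\lambda)|>y$ has length $2\sum_n m_n/y$. Apply it to the positive and negative numerators separately, and integrate over $y$. With $\gamma=0.98$ this gives
\[
\int_0^{\bar\lambda}|{\cal R}_\lambda(h,h')|^\gamma\,d\lambda\le C\bar\lambda^{1-\gamma/2}\big(|h|_1|h'|_1\big)^\gamma .
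\]
Now let $h_m$ be the solid harmonics, orthonormal in $L^2(B_2)$, and set $r(\lambda)=\sum_{m,m'}|{\cal R}_\lambda(h_m,h_{m'})|$. Since $|h_m|_1$ decreases exponentially with the degree,
\beq
|{\cal R}_\lambda(h,h')|\le r(\lambda)\,\|h\|_{B_2}\|h'\|_{B_2},\qquad \int_0^{\bar\lambda}r(\lambda)^\gamma\,d\lambda\le C\bar\lambda^{1-\gamma/2}.
\label{r}
\eeq

The third step shows that the dense cells screen the field. Introduce the lengths
\[
d=s^{0.1},\qquad R=\lceil s^{0.335}\rceil,\qquad L=L_0=R\,\lceil s^{0.175}\rceil .
\]
Fix an interval $I_0\subset I$ of length at most $s^{-62}$ and a point $z_*\in I_0$. With probability tending to one as $s\to\infty$, uniformly in $I_0$ and $\beta$, the cube $\Lambda=\Lambda_{2L}$ has the following properties.
\begin{enumerate}
\item[(i)] All $v_j\le s\ln s$. This follows from the Gaussian tail.
\item[(ii)] The centers $x_j$ of the dense cells are more than $8d$ apart. This fails with probability at most $CL^3p^2d^3=s^{-0.17+o(1)}$.
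\item[(iii)] Each of the cubes of side $R$ that tile $\Lambda$ contains a dense cell. This fails with probability at most $CL^3e^{-pR^3}$, and $pR^3=s^{0.005+o(1)}$.
\item[(iv)] The numbers $r_j=r(z_*v_j)$ of the dense cells obey $\sum_jr_j\le s^{0.05}$. Indeed, by Eqs.~(\ref{law}) and~(\ref{r}), the mean of $(\sum_j r_j)^\gamma\le\sum_j r_j^\gamma$ on the event (i) is at most $L^3s^{-1-\gamma/2+o(1)}=s^{0.04+o(1)}$, which is much smaller than $s^{0.05\gamma}$.
\item[(v)] $\Lambda$ is not $s^{-20}$-resonant at $z_*$. This follows from the one-cube form of Eq.~(\ref{wegner}).
\end{enumerate}
Assume (i)--(v), and let $V=z_*v_j$ on $Q_j$. Then $|z\epsilon-V|\le s^{-60}$ in $\Lambda$ for all $z\in I_0$. By (v), the Dirichlet inverse of $-\Delta-z_*\epsilon$ has norm at most $CL^2s^{20}$ from $H^{-1}(\Lambda)$ to $H_0^1(\Lambda)$, now with the usual Sobolev norms. A Neumann series shows that ${\cal G}=(-\Delta-V)^{-1}$ exists and has norm at most $s^{22}$.

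Let $\psi\in L^2(\Lambda)$ solve $-\Delta\psi=V\psi$. For $b\ge20d$ and $t+b\le7L/4$ there is a cutoff $\theta$, equal to one on $\Lambda_t$ and to zero outside $\Lambda_{t+b}$, which is constant within distance $2d$ of each $x_j$ and obeys $|\nabla\theta|\le C/b$, $|\Delta\theta|\le C$. To obtain it, compose an ordinary cutoff with a smooth map that collapses these balls to their centers and is the identity at distance greater than $4d$ from all the $x_j$. The function $w=\theta\psi$, extended by zero, satisfies
\beq
\int\left(|\nabla w|^2-Vw^2\right)=\int|\nabla\theta|^2\psi^2 .
\label{ims}
\eeq
It also solves $-\Delta w=Vw$ in each ball $D_j$ of radius $d$ about $x_j$. Define $\hat w\in H^1(\mathbb R^3)$ to equal $w$ outside these balls, to vanish on the dense cells, and to be harmonic in each $D_j\setminus\overline Q_j$.

In $D_j$ we have $w=h+G_0T_\lambda h$ and $\hat w=h'-G_0\varsigma_{h'}$, with $\lambda=z_*v_j$ and some harmonic $h,h'$. Since $w=\hat w$ on $\partial D_j$, Green's formula gives
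\beq
\int_{D_j}\left(|\nabla w|^2-Vw^2-|\nabla\hat w|^2\right)=\oint_{\partial D_j}\left(\hat w\,\partial_nw-w\,\partial_n\hat w\right)=-{\cal R}_\lambda(h,h').
\label{green}
\eeq
In the last step only the cross terms between incident and scattered fields contribute. For $y\in\partial D_j$, the function $k_y=1/4\pi|\cdot-y|$ is harmonic near the cell, with $\|k_y\|_{B_2}\le C/d$. By Eqs.~(\ref{R}) and~(\ref{r}), the scattered fields at $y$ obey
\[
|(k_y,T_\lambda h)|\le C(1+r_j)\,d^{-1}\|h\|_{B_2},\qquad |(k_y,\varsigma_{h'})|\le Cd^{-1}\|h'\|_{B_2}.
\]
Poisson's formula bounds $\|h\|_{B_2}$ by $C$ times the mean of $|h|$ on $\partial D_j$, and likewise for $h'$. As $(1+r_j)/d\to0$, the scattered fields can be absorbed. Both norms are therefore at most $C$ times the mean of $|\hat w|$ on $\partial D_j$. Integrating radially to infinity, the Schwarz inequality bounds this mean by $(4\pi d)^{-1/2}\|\nabla\hat w\|_{\mathbb R^3}$. Summing Eq.~(\ref{green}) over $j$ and using (iv), we arrive at
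\beq
\int\left(|\nabla w|^2-Vw^2\right)\ge\Big(1-\frac Cd\sum_jr_j\Big)\int|\nabla\hat w|^2\ge\frac12\int|\nabla\hat w|^2 .
\label{coercive}
\eeq

On a tile $X$ of side $R$, the Sobolev-Poincar\'e inequality reads $\|\hat w-\bar w\|_{L^6(X)}\le C\|\nabla\hat w\|_X$, where $\bar w$ is the mean of $\hat w$. By (iii), $\hat w$ vanishes on a unit cell of $X$. Hence $|\bar w|\le C\|\nabla\hat w\|_X$ and $\|\hat w\|_X^2\le CR^3\|\nabla\hat w\|^2_X$. Let $m(t)$ be the integral of $\psi^2$ over $\Lambda_t\setminus\bigcup_jD_j$. Equations~(\ref{ims}) and~(\ref{coercive}) now give
\[
m(t)\le CR^3b^{-2}\,m(t+b).
\]
Choose for $b$ a constant multiple of $R^{3/2}$ that makes the prefactor $1/2$. Since $L/b\ge cs^{0.0075}$, iteration yields $m(3L/2)\le\exp(-cs^{0.0075})\|\psi\|^2_\Lambda$. Next apply ${\cal G}$ to Eq.~(\ref{cut}), using the cutoff with $t=L$ and $b=L/2$. Its derivatives vanish on the $D_j$, so
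\[
\|\psi\|_{\Lambda_L}\le Cs^{22}\,m(3L/2)^{1/2}\le s^{-40}\|\psi\|_\Lambda .
\]
Finally, suppose that $\psi$ solves the true equation $-\Delta\psi=z\epsilon\psi$ with $z\in I_0$. Then $\psi-{\cal G}(z\epsilon-V)\psi$ solves the equation with $V$, and differs from $\psi$ by at most $s^{-38}\|\psi\|_\Lambda$. Consequently
\beq
\|\psi\|_{\Lambda_{L_0}}\le s^{-30}\|\psi\|_{\Lambda_{2L_0}} .
\label{initial}
\eeq

The fourth step carries this estimate to all scales, along the lines of Refs.~\cite{msa}. Let $L_k=50^kL_0$ and $a_k=30\cdot2^k\ln s$. Call $x\in\mathbb Z^3$ \emph{$(k,z)$-good} if every square-integrable solution of $-\Delta\psi=z\epsilon\psi$ in $\Lambda_{2L_k}(x)$ obeys
\[
\|\psi\|_{\Lambda_{L_k}(x)}\le e^{-a_k}\|\psi\|_{\Lambda_{2L_k}(x)},
\]
and \emph{bad} otherwise. Let $q_k$ be the supremum, over $|x-y|_\infty\ge4L_k$, of the probability that $x$ and $y$ are both $(k,z)$-bad for some common $z\in I_0$. By Eq.~(\ref{initial}), $q_0\to0$ as $s\to\infty$.

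Write $L=L_k$. Around $x$ consider the four shells of points $y\in x+L\mathbb Z^3$ with $\big||y-x|_\infty-\varrho\big|\le3L$, where $\varrho=55L,65L,75L,85L$. Suppose that one shell has only $(k,z)$-good points, and let $\psi$ be a solution in $\Lambda_{100L}(x)$. The cube $\Lambda_{2L}(y)$ consists of eight cubes $\Lambda_L(y')$ with $|y'-y|_\infty=L$, so a good point obeys $\|\psi\|_{\Lambda_L(y)}\le\sqrt8\,e^{-a_k}\max_{y'}\|\psi\|_{\Lambda_L(y')}$. Four iterations from the middle of the shell give
\[
\|\psi\|_{\Lambda_\varrho(x)\setminus\Lambda_{\varrho-L}(x)}\le Ce^{-4a_k}\|\psi\|_{\Lambda_{100L}(x)} .
\]
If $\Lambda_\varrho(x)$ is not $e^{-a_k}$-resonant at $z$, then Eq.~(\ref{nonres}) shows that $x$ is $(k+1,z)$-good, because $Ce^{-3a_k}\le e^{-a_{k+1}}$.

Thus a $(k+1,z)$-bad point has either a bad point in each of its four shells, or a resonant cube among its four $\Lambda_\varrho(x)$. The first case produces two independent bad pairs, so it occurs for some $z\in I_0$ with probability at most $Cq_k^2$. If two separated points are both in the second case, Eq.~(\ref{wegner}) applies. For large $s$ we obtain
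\[
q_{k+1}\le C_1q_k^2+Cs^2L_k^4e^{-a_k/3}\le C_1q_k^2+s^{-2^{k+1}},
\]
with a numerical constant $C_1$. By induction $C_1q_k\le2^{-k-2}$ for $s\ge s_c(J)$. Cover $I$ by finitely many intervals $I_0$ and use the Borel-Cantelli lemma. Almost surely there is $k_0$ such that, for all $k\ge k_0$ and all $z\in I$,
\beq
0\text{ is $(k,z)$-bad}\ \Longrightarrow\ \text{all }y\in L_k\mathbb Z^3\text{ with }4L_k\le|y|_\infty\le4L_{k+1}\text{ are $(k,z)$-good}.
\label{either}
\eeq

The last step extracts the spectral weights. We use the standard interior estimate in a ball $B$ of radius $\varrho$ about $y$,
\beq
|\psi(y)|\le C\left(\varrho^{-3/2}\|\psi\|_B+\varrho^{1/2}\|\Delta\psi\|_B\right).
\label{elliptic}
\eeq
Together with Eq.~(\ref{growth}), it shows that on the spectral subspace of $I$ evaluation at $y$ is the scalar product with a vector $\kappa_y$, where $\|\kappa_y\|^2_\epsilon\le K(1+|y|)$. The spectral measure $\mu$ of $\kappa_{x_0}$ is the local density of states. The map $F\mapsto(1+|y|)^{-3}F({\cal L})\kappa_{x_0}$ is Hilbert-Schmidt from $L^2(\mu)$ to $L^2(\mathbb R^3)$, so there is a kernel $\psi_z(y)$ with
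\beq
[F({\cal L})\kappa_{x_0}](y)=\int F(z)\,\psi_z(y)\,d\mu(z),\qquad \int d\mu(z)\int\frac{\psi_z(y)^2\,dy}{(1+|y|)^6}<\infty .
\label{kernel}
\eeq
Testing against a countable dense family of test functions shows that $-\Delta\psi_z=z\epsilon\psi_z$ for $\mu$-almost every $z$. By Eq.~(\ref{elliptic}) both sides of the first formula are continuous in $y$, and setting $y=x_0$ gives $\psi_z(x_0)=1$. We discard the $\mu$-null set on which these properties fail or the inner integral diverges.

If the origin is $(k,z)$-good and $k$ is large, Eq.~(\ref{elliptic}) gives $1\le Ke^{-2a_k}\|\psi_z\|^2_{\Lambda_{2L_k}}$. By Eq.~(\ref{kernel}), such $z$ have $\mu$-measure at most $KL_k^6e^{-2a_k}$. Let $Z_k$ be the set of $z$ for which the origin is $(l,z)$-bad for all $l\ge k$. Then
\beq
\mu(I\setminus Z_k)\le Ke^{-a_k}.
\label{tail}
\eeq
For $z\in Z_k$ and $k\ge k_0$, Eq.~(\ref{either}) shows that $N_l=\|\psi_z\|^2_{\Lambda_{4L_l}}$ obeys
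\[
N_{l+1}-N_l\le Ce^{-2a_l}N_{l+2},\qquad l\ge k .
\]
Since $N_l=O(L_l^6)$, the tails of $\psi_z$ decay faster than any power. Then $\|\psi_z\|_\epsilon<\infty$, and the identity~(\ref{ims}), with $V=z\epsilon$ and ordinary cutoffs, puts $\psi_z$ in the form domain. Hence $\psi_z$ is an eigenfunction of ${\cal L}$.

Summing the last inequality with $N_{l+2}\le N_\infty$ gives $N_\infty\le2N_k\le KL_k\|\psi_z\|^2_\epsilon$ for large $k$. The fraction of $\|\psi_z\|_\epsilon^2$ outside $\Lambda_{4L_k}$ is thus at most $KL_k\sum_{l\ge k}L_{l+1}e^{-2a_l}\le1/2$, uniformly in $z\in Z_k$. Eigenfunctions with different $z$ are orthogonal, so Bessel's inequality gives
\beq
\#Z_k\le2\int_{\Lambda_{4L_k}}\epsilon(y)\,\|\kappa_y\|_\epsilon^2\,dy\le KL_k^5 .
\label{count}
\eeq
By Eqs.~(\ref{tail}) and~(\ref{count}), $\mu$ is pure point and $\mu_n\le Ke^{-a_k}$ for $n>KL_k^5$. Both $L_k$ and $a_k$ grow geometrically, so this decay is faster than any power. The point $x_0$ was arbitrary, and the $\kappa_{x_0}$ span the spectral subspace of $I$. This proves (A).

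\section{The dressed-state approach}
\label{dressed}

We now place at $x_0$ an atom with levels $|\pm\rangle$, frequency $\omega_0\in J$ and a real dipole moment of modulus $g$. It couples to the component of $-\partial_t{\bf A}$ along the dipole, through a real form factor $F$ with $|F|\le1$ that vanishes outside $J$. By (A), the Hamiltonian of the atom and the modes coupled to it is
\beq
H=\omega_0P+\sum_n\omega_na_n^\dagger a_n+g\,\sigma^1\Phi,\qquad \Phi=\sum_nf_n(a_n+a_n^\dagger),
\label{H}
\eeq
where $P=|+\rangle\langle+|$, $\omega_n\in J$, and $f_n=F(\omega_n)\sqrt{\omega_n\mu_n/2}$ decreases faster than any power of $n$. We omit modes with $f_n=0$ and write $\|f\|^2=\sum_nf_n^2$.

The emission rate that enters the Born-Markov master equation is
\[
\Gamma=\lim_{\eta\to0^+}\sum_n\frac{2g^2f_n^2\,\eta}{(\omega_n-\omega_0)^2+\eta^2}.
\]
For almost every $\omega_0$ one has $|\omega_n-\omega_0|\ge n^{-2}$ for all large $n$. Therefore $\Gamma=0$ exactly, whereas in vacuum the same coupling gives $g^2\omega_0^3F(\omega_0)^2/2\pi$. This says nothing about times much longer than $g^{-2}$, so we turn to the exact dynamics. In the rotating-wave approximation the problem would be a rank-one perturbation of the kind treated in Ref.~\cite{simon}. The Hamiltonian~(\ref{H}) does not conserve the number of excitations, and multiphoton resonances must be controlled as well. We shall prove the following.

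\medskip
\noindent{\bf (B)} \emph{There is $K<\infty$ such that, for all $g>0$ and $0<\delta\le1/2$, and for all $\omega_0\in J$ outside a set of measure at most $Kg/\delta$, $H$ has normalized eigenvectors $\Psi_\pm$ with $\|\Psi_\pm-|\pm,0\rangle\|\le\delta$.}
\medskip

Here $0$ denotes the vacuum. We may assume that $g/\delta$, and hence $g$, is as small as needed, since otherwise the claim holds with a larger $K$. Let $\hat N$ be the photon number. One has $\|\Phi\psi\|\le2\|f\|\,\|(\hat N+1)^{1/2}\psi\|$, so $H$ is self-adjoint on the domain of $\hat N$. Completing the square gives
\beq
H\ge\tfrac12\omega_-\hat N-2g^2\|f\|^2/\omega_-\ge\tfrac12\omega_-\hat N-\tfrac14\omega_- .
\label{lower}
\eeq
The parity of $\hat N+P$ is conserved, and all eigenvectors may be taken real.

In the even sector, every state orthogonal to $|-,0\rangle$ contains a photon. By Eq.~(\ref{lower}) and the min-max principle, the spectral subspace below $\omega_-/4$ in this sector has dimension at most one. Since $\|H|-,0\rangle\|=g\|f\|$, the component of $|-,0\rangle$ outside that subspace has norm at most $4g\|f\|/\omega_-\le\delta/2$. This gives $\Psi_-$.

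In the odd sector we switch on the modes one at a time. A related iteration, by frequency shells, is used to construct ground states in Ref.~\cite{pizzo}. Our state lies inside the spectrum, so resonant parameters must be removed at each stage, as in KAM theory. Let $H_N$ be the compression of $H$ to the odd states in which only the modes $1,\dots,N$ are occupied. Let $\bar H_N$ be its further compression to the states orthogonal to $|+,0\rangle$, with eigenvalues $\bar E_1(\omega_0)\le\bar E_2(\omega_0)\le\dots$. We need two properties of these eigenvalues.

First, fix an integer $n_*\ge4\omega_+/\omega_-+1$. By Eq.~(\ref{lower}), the number of eigenvalues not exceeding $2\omega_+$ is at most the number of configurations with $n_*$ or fewer photons. This is at most $(N+1)^{n_*}$.

Second, if $\bar E_m(\omega_0)\le\omega_0+\omega_-/2$, then
\beq
0\le\bar E_m(\omega_0')-\bar E_m(\omega_0)\le\tfrac14(\omega_0'-\omega_0)\qquad\text{for }\omega_0\le\omega_0'\le\omega_+ .
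\label{slow}
\eeq
Indeed, $\bar E_m$ is nondecreasing with slope at most one, so the hypothesis persists as $\omega_0$ increases. Almost everywhere the slope is $\|P\psi\|^2$ for a normalized eigenvector $\psi$. By parity, $P\psi$ contains at least two photons. The scalar product of the eigenvalue equation with $P\psi$ therefore gives $\omega_-\|P\psi\|\le g\|\Phi\psi\|$. By Eq.~(\ref{lower}) the right-hand side is at most $2g\|f\|\sqrt{n_*+1}\le\omega_-/2$, which proves Eq.~(\ref{slow}).

Start from $\Psi_0=|+,0\rangle$ and $E_0=\omega_0$, and set $\gamma_N=4gN^2|f_N|/\delta$. We may assume that $g\sum_n|f_n|+\gamma_N\le\omega_-/2$ for all $N$. We construct normalized eigenvectors $\Psi_N$ of $H_N$, with eigenvalues $E_N$, such that
\beq
\|\Psi_N-\Psi_{N-1}\|\le\frac{\delta}{2N^2},\qquad |E_N-E_{N-1}|\le g|f_N| .
\label{step}
\eeq
At stage $N$, remove those surviving $\omega_0$ for which some eigenvalue of $\bar H_N$ is at distance less than $\gamma_N$ from $E_{N-1}$. For the remaining ones, interlacing shows that $H_N$ has at most one eigenvalue, counted with multiplicity, in $(E_{N-1}-\gamma_N,E_{N-1}+\gamma_N)$. On the other hand,
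\[
\|(H_N-E_{N-1})\Psi_{N-1}\|=\|gf_N\,\sigma^1a_N^\dagger\Psi_{N-1}\|=g|f_N|<\gamma_N .
\]
So there is exactly one, and it is within $g|f_N|$ of $E_{N-1}$. The component of $\Psi_{N-1}$ orthogonal to its eigenvector has norm at most $g|f_N|/\gamma_N=\delta/(4N^2)$. With a suitable choice of sign, Eq.~(\ref{step}) follows.

It remains to measure the removed set. Let $\omega_0<\omega_0'$ both survive up to stage $N-1$, with eigenpairs $(E,\Psi)$ and $(E',\Psi')$. The two eigenvalue equations imply
\[
(E'-E)\,\langle\Psi|\Psi'\rangle=(\omega_0'-\omega_0)\,\langle\Psi|P|\Psi'\rangle .
\]
Both vectors are within $1/2$ of $|+,0\rangle$, so their overlaps with it are at least $7/8$. Both matrix elements above then lie in $[1/2,1]$, and
\beq
E'-E\ge\tfrac12(\omega_0'-\omega_0).
\label{fast}
\eeq
Suppose that $\omega_0$ and $\omega_0'$ are removed at stage $N$ because of the same index $m$. Then $\bar E_m(\omega_0)\le\omega_0+\omega_-/2$, and Eqs.~(\ref{slow}) and~(\ref{fast}) force $\omega_0'-\omega_0<8\gamma_N$. Each index thus removes a set of diameter at most $8\gamma_N$, and only the first $(N+1)^{n_*}$ indices can occur. The total measure removed is at most
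\[
\frac{32g}{\delta}\sum_{N\ge1}N^2(N+1)^{n_*}|f_N|\le\frac{Kg}{\delta}.
\]
For every other $\omega_0$, Eq.~(\ref{step}) shows that $E_N$ converges and that $\Psi_N\to\Psi_+$, with $\|\Psi_+-|+,0\rangle\|\le\delta$. Moreover $\|(H-E_N)\Psi_N\|^2=g^2\sum_{n>N}f_n^2\to0$. Since $H$ is closed, $\Psi_+$ is an eigenvector, and (B) is proved.

Let $E_\pm$ be the two eigenvalues, and let $U_\tau|\pm\rangle=e^{-iE_\pm\tau}|\pm\rangle$. Each vector $(e^{-iH\tau}-e^{-iE_\pm\tau})|\pm,0\rangle$ has norm at most $2\delta$, and the two have opposite parity. Hence, for every atomic vector $\xi$ and all $\tau$,
\beq
\big\|e^{-iH\tau}(\xi\otimes|0\rangle)-(U_\tau\xi)\otimes|0\rangle\big\|\le2\delta\,\|\xi\| .
\label{isometry}
\eeq
This is an operator-norm bound, so it remains valid when the atom is entangled with any other system.

\section{Quantum entanglement under strong light-cone fluctuations}
\label{entanglement}

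Consider two such atoms in separate cavities whose fields do not interact. As in Ref.~\cite{msz}, the walls are ignored and each field starts in its vacuum. The initial state of the atoms is arbitrary.

The concurrence is ${\cal C}[\rho]=\min\sum_i|\xi_i^{T}Y\xi_i|$, where $Y=\sigma^y\otimes\sigma^y$ and the minimum runs over decompositions $\rho=\sum_i|\xi_i\rangle\langle\xi_i|$~\cite{wootters}. Local unitaries preserve it, and local channels cannot increase it. Let $\Theta$ and $\Theta'$ purify $\rho$ and $\rho'$ in a common space. Choose a basis of the purifying system in which the components $\xi_i$ of $\Theta$ form an optimal decomposition, which is possible by Ref.~\cite{hjw}. Let $\xi'_i$ be the components of $\Theta'$ in that basis. Since $Y$ is symmetric, $\xi^TY\xi-\xi'^TY\xi'=(\xi-\xi')^TY(\xi+\xi')$. The Schwarz inequality, followed by the exchange of $\rho$ and $\rho'$, gives
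\beq
\big|{\cal C}[\rho]-{\cal C}[\rho']\big|\le2\,\|\Theta-\Theta'\| .
\label{lipschitz}
\eeq
Purify the initial state and apply Eq.~(\ref{isometry}) to each atom. The exact state stays within $4\delta$ of one that differs from the initial state only by local unitaries. We have thus reached our main result.

\medskip
\noindent{\bf (C)} \emph{Let both cavities contain the medium~(\ref{medium}), with $s\ge s_c(J)$ and $0<\beta\le s^{-130}$, and let each atom evolve under Eq.~(\ref{H}). Almost surely there is $K<\infty$ with the following property. For all $g>0$ and $0<\delta\le1/2$, for all $\omega_0\in J$ outside a set of measure at most $Kg/\delta$, and for every initial atomic state,}
\beq
{\cal C}(0)-8\delta\le{\cal C}(\tau)\le{\cal C}(0)\qquad\text{\emph{for all} }\tau\ge0 .
\label{main}
\eeq

For instance, $\delta=\sqrt g$ limits the loss of concurrence to $8\sqrt g$ for all time, outside a set of frequencies of measure $K\sqrt g$. Werner states with singlet weight $\kappa$ have ${\cal C}(0)=(3\kappa-1)/2$, so they never become separable if $3\kappa-1>16\delta$. For $n$ atoms in $n$ cavities the same argument keeps any state within $2n\delta$, in trace distance, of its local unitary evolution. This covers the multipartite extension suggested in Ref.~\cite{msz}.

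Let us return to the arrangement of Ref.~\cite{msz}, in which only the second cavity is disordered. Let ${\cal C}_1(\tau)$ be the concurrence obtained when the second atom is decoupled from its field. Restoring that coupling applies a local channel. Together with Eqs.~(\ref{isometry}) and~(\ref{lipschitz}), this gives
\beq
{\cal C}_1(\tau)-4\delta\le{\cal C}(\tau)\le{\cal C}_1(\tau).
\label{ceiling}
\eeq
The upper bound holds for every medium, and the lower one when the second cavity meets the conditions of (C). For the singlet, with Markovian decay in the empty cavity, ${\cal C}_1=e^{-2{\cal A}\tau}$, whereas two empty cavities give $e^{-4{\cal A}\tau}$. One disordered cavity can therefore at most double the $1/e$ lifetime, and our medium attains this optimum as $\delta\to0$. Equation~(\ref{msz}) exceeds the upper bound when $\sigma^2>6\pi/\omega_0^3$. In particular, the decoherence-free point $\sigma^2=12\pi/\omega_0^3$ found in Ref.~\cite{msz} is an artifact of the truncated expansion.

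Finally we give a bound that is not uniform in time, but holds for every $\omega_0$ and every $g$, allows $\omega_-=0$, and applies to the vector Maxwell equations. Let ${\cal M}=\epsilon^{-1}\nabla\times\nabla\times$ be defined by its quadratic form in $L^2(\epsilon\,dx)$. Let the atom couple to the divergence-free part $-\partial_t{\bf A}^\perp$ of the electric field, with the same form factor. The Hamiltonian has the form~(\ref{H}), possibly with a continuum of modes, and
\[
\|f\|^2\le\tfrac12\,\omega_+\sup|{\bf A}^\perp(x_0)|^2 .
\]
The supremum runs over fields with $\|{\bf A}\|_\epsilon=1$ in the spectral subspace ${\cal M}\le\omega_+^2$. For these fields $\|\nabla{\bf A}^\perp\|_{\mathbb R^3}=\|\nabla\times{\bf A}\|_{\mathbb R^3}\le\omega_+$ and $-\Delta{\bf A}^\perp=\epsilon{\cal M}{\bf A}$.

Take the ball $B$ of radius $\varrho=s^{0.3}$ about $x_0$. With probability at least $1-Cp\varrho^3$ it meets no dense cell, so that $\epsilon\le\sqrt\beta$ there. Then $\|\Delta{\bf A}^\perp\|_B\le\beta^{1/4}\omega_+^2$, while the H\"older and Sobolev inequalities give $\|{\bf A}^\perp\|_B\le C\varrho$. Equation~(\ref{elliptic}) yields $\|f\|\le Cs^{-3/20}$. By Duhamel's formula, Eq.~(\ref{isometry}) holds with the free atomic evolution for $U_\tau$ and with $g\|f\|\tau$ in place of $2\delta$. Equation~(\ref{lipschitz}) then gives the following.

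\medskip
\noindent{\bf (D)} \emph{For Maxwell fields in two cavities filled with the medium~(\ref{medium}), with $0<\beta\le s^{-130}$ and transverse coupling, one has, with probability at least $1-s^{-1/10+o(1)}$,}
\beq
{\cal C}(\tau)\ge{\cal C}(0)-Cg\,s^{-3/20}\,\tau
\eeq
\emph{for all $g$, $\omega_0$, $\tau$ and all initial atomic states.}
\medskip

The same proof, with $A$ in place of ${\bf A}^\perp$, applies to Eq.~(\ref{wave}). At fixed coupling, the time needed to lose any given amount of concurrence thus grows at least as $s^{3/20}$.

\section{Conclusions}
\label{conclude}

We have shown that strong light-cone fluctuations can stop the decay of entanglement. Above a finite disorder strength the Markovian emission rate vanishes for almost every frequency in the band. For weak coupling and most frequencies, the exact concurrence stays close to its initial value forever.

The mechanism is the following. A positive dielectric constant with fixed mean and large noise concentrates on rare dense cells. These act as hard obstacles and screen the field, while their resonances are too sparse to restore propagation. The atom then sees discrete modes with rapidly decreasing couplings, and at most frequencies it is out of resonance with all of their one-photon and multiphoton states.

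Some limitations remain. The proof gives no realistic value of $s_c$ or $K$, and the medium, which is lossless and nondispersive with a very small dielectric constant between the dense cells, is an idealization. The infinite-time bound is proved for Eq.~(\ref{wave}) and for a coupling that excludes arbitrarily soft photons, although the band may be as wide as desired. For the vector Maxwell equations, or without the infrared cutoff, we have proved only that the mean life diverges with the disorder. Whether it can be infinite in those cases is an open question.

\end{document}
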